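\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ff{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\ee{{\mathcal E}}
\def\cc{{\mathcal C}}
\def\dd{{\mathcal D}}
\def\A{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\bu{{\mathbf u}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\title[Structure of Generic Intersections]{Generic Intersections in Differential Algebraic Geometry: Subvarieties, Independence of Points, and the Exceptional Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, the structure of the intersection of an arbitrary differential variety $V$ of dimension $d$ with a generic differential hypersurface $H$ is studied. The irreducibility theorem of Gao, Li and Yuan is strengthened to a theorem of Lefschetz type: if $d\ge2$ or $\deg H\ge2$, then every infinite irreducible subvariety of $V\cap H$ of dimension $d-1$, over any extension field, is cut out by $H$ on a unique irreducible $d$-dimensional subvariety of $V$. For $d=1$, and for every order and degree of $H$, a necessary and sufficient condition is given for all the points of $V\cap H$ to be independent. This rests on a uniform position theorem for differential curves, whose exceptions are completely classified. They are the projectivized linear systems and two families of Riccati type.
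\end{abstract}

\maketitle

\section{Introduction}

Intersections in the differential algebraic geometry of Ritt and Kolchin \cite{ritt,kol} can behave very differently from algebraic ones. Ritt found a hypersurface in three-space which meets a plane in a single point \cite[p.133]{ritt}. Gao, Li and Yuan showed that generic hypersurfaces are free of such anomalies.

Let $\ff$ be an ordinary differential field of characteristic zero, contained in a universal differential field $\ee$. A \emph{generic hypersurface} $H\subset\A^n$ of order $s\ge0$ and degree $m\ge1$ is the zero set of a linear combination of all differential monomials of order at most $s$ and degree at most $m$, whose coefficients $\bu$ are differential indeterminates over $\ff$.

\begin{theorem}[{\cite[Theorem 1.1]{gly}}]\label{th-gly}
Let $V$ be an $\ff$-irreducible differential variety of dimension $d>0$ and order $h$. Then $V\cap H$ is nonempty and $\ff\la\bu\ra$-irreducible, of dimension $d-1$ and order $h+s$.
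\end{theorem}

Freitag \cite{freitag} extended this theorem to several derivations. He also proved that absolute irreducibility passes from $V$ to $V\cap H$ whenever $V\cap H$ is infinite. Li \cite{li} treated quasi-generic partial differential polynomials. These results do not say which subvarieties $V\cap H$ contains, or which relations hold among its points.

Such questions have been studied for the affine line. DeVilbiss and Freitag \cite{df} proved that if $V=\A^1$, $s\ge2$ and $m\ge2s+4$, then $V\cap H$ has no infinite proper subvariety. Their theorem together with \cite{fjm2} lowers the bound to $m\ge6$. Jaoui \cite{jaoui} obtained a related result for planar vector fields with generic constant coefficients.

In this paper, both questions are considered for an arbitrary $V$. From now on, varieties may be defined over any subfield of $\ee$, \emph{irreducible} means absolutely irreducible, and a \emph{curve} is an irreducible differential variety of dimension one. Our first result says that a generic intersection acquires no new subvarieties of its own dimension.

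\begin{theorem}\label{th-main1}
Let $V$ be a differential variety over $\ff$ of dimension $d\ge1$, and $H$ a generic hypersurface of order $s$ and degree $m$. Suppose that $d\ge2$ or $m\ge2$. Then $W\mapsto W\cap H$ is a bijection between
\begin{enumerate}
\item the irreducible subvarieties $W\subset V$ of dimension $d$, with $\ord W+s>0$ if $d=1$, and
\item the infinite irreducible subvarieties of $V\cap H$ of dimension $d-1$.
\end{enumerate}
It preserves inclusions in both directions and raises the order by $s$.
\end{theorem}

The conclusion can fail when $d=m=1$. The curve $y_2=y_1''$ contains no other curve, but a generic line meets it in an affine plane over the constants.

Now let $d=1$. If $V$ maps to a variety of dimension zero, then relations among the images of points of $V\cap H$ have nothing to do with $H$. To set them aside, we work over the field $\dd$ of all elements of $\ee$ which are differentially algebraic over $\ff$. An irreducible variety of positive dimension will be called \emph{strongly connected} if every differentially algebraic rational function on it belongs to the base field.

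\begin{definition}\label{def-exc}
A strongly connected curve $W\subset\A^N$ of positive order is \emph{exceptional} if, over some field of definition $\GG$, it has a generic point $\eta$ such that $(1:\eta)\in\PP^N$ is the image under a $\GG$-linear map of one of the following vectors:
\begin{enumerate}
\item[(E1)] a generic solution of a system of homogeneous linear differential equations over $\GG$ of differential dimension one;
\item[(E2)] $(1,x,w)$, where $(x,w)$ is a generic solution of $x'=Q(x,w)$, and $Q\in\GG[x,w]$ has total degree two and degree two in $w$;
\item[(E3)] $(1,x,x^2,x')$, where $x$ is differentially transcendental over $\GG$.
\end{enumerate}
\end{definition}

Examples of the three types are $y_2=y_1''$, $y_1'=y_2^2$, and the space curve $y_2=y_1^2$, $y_3=y_1'$.

\begin{theorem}\label{th-main2}
Let $V$ and $H$ be as above, with $d=1$ and arbitrary $s$ and $m$. The equality
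\[
\trdeg\,\dd\la\bu,\eta_1,\ldots,\eta_r\ra/\dd\la\bu\ra=\sum_{i=1}^r\trdeg\,\dd\la\bu,\eta_i\ra/\dd\la\bu\ra
\]
holds for all $r$ and all distinct points $\eta_1,\ldots,\eta_r\in V\cap H$ if and only if one of the following conditions is satisfied:
\begin{enumerate}
\item $m\ge2$;
\item $m=1$, $s\ge1$, and $V$ contains no curve defined by linear (not necessarily homogeneous) differential equations;
\item $m=1$, $s=0$, and $V$ contains no exceptional curve.
\end{enumerate}
In each of these cases the conclusion of Theorem \ref{th-main1} holds.
\end{theorem}

The core of the paper is the following classification. It is a differential counterpart of the uniform position principle for algebraic curves \cite{harris}. Since the embedding is arbitrary, it also applies to sparse linear systems of hypersurfaces.

\begin{theorem}\label{th-main3}
Let $W\subset\A^N$ be a strongly connected curve of order $h\ge1$ over $\ff$, and $H$ a generic hyperplane. Exactly one of the following holds.
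\begin{enumerate}
\item For every $r$, any $r$ distinct generic points of $W\cap H$ generate a differential field of transcendence degree $rh$ over $\ff\la\bu\ra$.
\item $W$ is exceptional.
\end{enumerate}
\end{theorem}

Besides Theorem \ref{th-gly}, the proofs use standard stability theory and the work of Freitag, Jaoui and Moosa \cite{fjm} on equations whose solutions are pairwise independent. As in \cite{df}, a subvariety is studied through a sequence of its generic points. A dimension count shows that any two generic points of $W\cap H$ are independent. For hyperplanes such a count need not go further, since the points may all be collinear. The methods of \cite{fjm} leave the possibility that $W\cap H$ is birational to a projectivized linear equation. The main work is to recover $W$ in that case, and we do so by differentiating the solutions with respect to the coefficients of $H$.

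The paper is arranged as follows. Section 2 contains notation and preliminary results. In Section 3, Theorem \ref{th-main1} is proved for $d\ge2$ and reduced to an independence statement for $d=1$. Section 4 proves Theorem \ref{th-main3}. Section 5 proves Theorem \ref{th-main2} and completes the proof of Theorem \ref{th-main1}. Section 6 lists some remaining problems.

\section{Preliminaries}

\subsection{Notation and independence}
We take $\ee$ to be a sufficiently saturated differentially closed field with derivation $\delta$ and constant field $\cc$, and abbreviate ``differential'' by the prefix $\delta$. Subfields other than $\cc$ and $\dd\la\cdots\ra$ are small. A bar denotes algebraic closure. For a tuple $a$ and a $\delta$-field $\GG$, we write $\dim(a/\GG)$ for the $\delta$-transcendence degree of $\GG\la a\ra$ over $\GG$, $\loc(a/\GG)$ for the variety with generic point $a$, and $\tp(a/\GG)$ for the type of $a$. A variety with generic point $a$ has dimension $d$ and order $h$ if
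\[
\trdeg\,\GG(a,a',\ldots,a^{(t)})/\GG=d(t+1)+h\qquad(t\gg0).
\]
Tuples are \emph{independent} over $\GG$ if the $\delta$-fields they generate over $\GG$ are algebraically independent over $\GG$. A nonalgebraic type over an algebraically closed field is \emph{completely disintegrated} if any finitely many distinct realizations of it are independent. We use the following standard facts \cite{pillay,fjm}.

\begin{enumerate}
\item[(S1)] Over an algebraically closed $\delta$-field, $\loc(a/\GG)$ is irreducible, and the type of an independent pair is determined by the types of its members.
\item[(S2)] The smallest field of definition of an irreducible variety is finitely $\delta$-generated. For large $r$, it is contained in $\mathbb Q\la a_1,\ldots,a_r\ra$ for any $r$ independent generic points $a_i$.
\item[(S3)] A completely disintegrated type is minimal and trivial, hence orthogonal to $\cc$. Pairwise independent realizations of trivial minimal types over an algebraically closed field are independent.
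\end{enumerate}

\subsection{Strongly connected varieties}

\begin{lemma}\label{lm-cb}
Let $\GG\subset\GG_1$ with $\GG_1$ algebraically closed, and suppose $\dim(a/\GG_1)=\dim(a/\GG)$. Then the smallest field of definition of $\loc(a/\GG_1)$ is $\delta$-algebraic over $\GG$.
\end{lemma}
\begin{proof}
Let $c$ generate this field, and let $b=(a_1,\ldots,a_r)$ be as in (S2), with the $a_i$ independent and generic over $\GG_1$. Then
\[
\dim(c/\GG)=\dim(b/\GG)-\dim(b/\GG\la c\ra)\le r\dim(a/\GG)-r\dim(a/\GG_1)=0.\qedhere
\]
\end{proof}

Let $W$ be irreducible of positive dimension, with generic point $\eta$ over an algebraically closed field of definition $\GG$. By definition, $W$ is strongly connected if every element of $\GG\la\eta\ra$ which is $\delta$-algebraic over $\GG$ lies in $\GG$. Taking minimal polynomials, we may replace $\GG\la\eta\ra$ by its algebraic closure. The name is borrowed from the corresponding notion for groups \cite{cs}. For any point $\eta$, put
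\[
\ff_\eta=\dd\cap\overline{\ff\la\eta\ra}.
\]
If $\dim(\eta/\ff)>0$, then $\loc(\eta/\ff_\eta)$ is strongly connected of dimension $\dim(\eta/\ff)$.

\begin{lemma}\label{lm-sc}
$W$ is strongly connected if and only if $\eta$ is independent over $\GG$ from every $\GG_1\supset\GG$ with $\dim(\eta/\GG_1)=\dim W$. The property does not depend on the choice of $\GG$.
\end{lemma}
\begin{proof}
Suppose $W$ is strongly connected, and let $b$ be a finite tuple from such a field $\GG_1$. Additivity of dimension gives $\dim(b/\GG\la\eta\ra)=\dim(b/\GG)$. By Lemma \ref{lm-cb}, $\loc(b/\overline{\GG\la\eta\ra})$ is defined over $\GG$. So $b$ and $\eta$ are independent. For the converse, take $\GG_1=\GG\la c\ra$ with $c\in\GG\la\eta\ra$ $\delta$-algebraic over $\GG$. Finally, the criterion just proved passes to larger fields of definition, and the definition passes to smaller ones.
\end{proof}

\subsection{Equations with pairwise independent solutions}
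The next lemma is essentially contained in \cite[Section 3]{fjm}. We give a proof because we assume only pairwise independence and need a model over the base field.

\begin{lemma}\label{lm-fjm}
Let $k$ be an algebraically closed $\delta$-field, $p=\tp(a/k)$, and $h=\trdeg k\la a\ra/k$, with $1\le h<\infty$. Suppose that any two distinct realizations of $p$ are independent, but $p$ is not completely disintegrated. Then $k\la a\ra=k(x_1,\ldots,x_h)$, where $x_i=z_i/z_0$ and $z=(z_0,\ldots,z_h)^T$ satisfies $z'=Az$ for a matrix $A$ over $k$.
\end{lemma}
\begin{proof}
By \cite[Lemma 3.4]{fjm}, pairwise independence implies
\begin{equation}\label{eq-exch}
b\in\overline{k\la a\ra}\setminus k\ \Longrightarrow\ a\in k\la b\ra.
\end{equation}
If $p$ is not minimal, it is internal to $\cc$ by \cite[Proposition 3.5]{fjm}. If $p$ is minimal, it is not trivial, by (S3). So by the trichotomy theorem, as stated in the proof of \cite[Theorem 3.6]{fjm}, $p$ is in either case nonorthogonal to a $k$-definable strongly minimal group $G$, which is $\cc$ or the Manin kernel of a simple nonisotrivial abelian variety. By \cite[Corollary 7.4.6]{pillay} and \eqref{eq-exch}, $p$ is internal to $G$.

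The set $G(k)$ is infinite, since it contains $\mathbb Q$ or the torsion points. Hence $G$ weakly eliminates imaginaries, and $\tp(b/k)$ is weakly orthogonal to $G$ as soon as $\overline{k\la b\ra}$ contains no point of $G\setminus G(k)$. This holds for $b=a$. Indeed, given such a point $g$, \eqref{eq-exch} gives $a=\pi(g)$ with $\pi$ definable over $k$. The $\pi(ng)$, $n\ge1$, would be infinitely many realizations of $p$ algebraic over $k\la a\ra$.

Thus the binding group of $p$ is transitive on the set $X$ of realizations, and $X$ is definable. The pairs of distinct elements of $X$ therefore realize an isolated complete type. The generic type of $G$ over $k$ is not isolated, so this type of pairs is also weakly orthogonal to $G$. Hence the binding group is $2$-transitive on $X$. In particular it is not abelian-by-finite. Groups internal to the Manin kernel are one-based, hence abelian-by-finite \cite{hp}. So $G=\cc$.

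By Knop's classification of $2$-transitive algebraic actions \cite[Satz 2]{knop}, there is a definable bijection $\phi$ from $X$ onto $\PP^h(\cc)$ or $\A^h(\cc)$ which carries the binding group to $\mathrm{PGL}_{h+1}$, or to a group of affine maps containing the translations. Two such bijections differ by a projective transformation. Indeed, their quotient is constructible and equivariant, hence an automorphism of the algebraic variety. In the affine case it normalizes the translations, which form the unique minimal normal subgroup, so it is affine.

Let $\phi$ be defined over $k_1\supset k$, and take $a$ independent from $k_1$. Let $Y$ be an algebraic variety over $k$ with function field $k\la a\ra$. Then $\phi$ induces a birational map $\psi:Y\dashrightarrow\PP^h$ over $k_1$. Choose $h+2$ points of $Y(k)$ whose images are defined and in general position, and choose $\gamma\in\mathrm{GL}_{h+1}(k_1)$ sending these images to the standard frame. By the uniqueness above, $\gamma\psi$ is fixed by $\mathrm{Aut}(\ee/k)$, so it is defined over $k$. Let $x$ be the affine coordinates of $\gamma\phi(a)$. Then $k\la a\ra=k(x)$, and $x$ satisfies the projectivization of $z'=\gamma'\gamma^{-1}z$. Since $x'\in k(x)^h$, the matrix $\gamma'\gamma^{-1}$ differs from a matrix $A$ over $k$ by a scalar matrix. Rescaling $z$ removes this scalar.
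\end{proof}

\section{Subvarieties of a generic intersection}

Let $M_1,\ldots,M_N$ be the nonconstant monomials in the equation of $H$. They include the coordinates, so $M=(M_1,\ldots,M_N)$ embeds $\A^n$ as a closed subset of $\A^N$. This embedding does not change the $\delta$-field generated by a point, and $H$ is the preimage of the generic hyperplane
\[
u_0+u_1y_1+\cdots+u_Ny_N=0.
\]
The assertion about orders in Theorem \ref{th-main1} will follow from Theorem \ref{th-gly}. So in this section and the next we assume that $H$ is this hyperplane.

\subsection{One and two points of the intersection}
In this subsection, $\GG$ is an algebraically closed $\delta$-field over which $\bu$ is $\delta$-independent.

\begin{lemma}\label{lm-count}
Let $r\in\{1,2\}$ and let $\eta$ be an $r$-tuple of distinct points of $H$. Then $\dim(\eta/\GG)\ge\dim(\eta/\GG\la\bu\ra)+r$. Among the tuples for which equality holds, $\tp(\eta/\GG)$ determines $\tp(\eta/\GG\la\bu\ra)$.
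\end{lemma}
\begin{proof}
The vector $\bu$ lies in the linear space of equations of hyperplanes through the points, which has dimension $N+1-r$. Moreover,
\[
N+1+\dim(\eta/\GG\la\bu\ra)=\dim(\eta/\GG)+\dim(\bu/\GG\la\eta\ra).
\]
This gives the inequality. Equality means that $\bu$ is a generic point of that linear space over $\GG\la\eta\ra$, which determines $\tp(\eta,\bu/\GG)$.
\end{proof}

The following lemma is known from \cite{gly} and \cite{freitag}. We include a short proof.

\begin{lemma}\label{lm-gen}
Let $W$ be an irreducible variety over $\GG$ of dimension $d\ge1$.
\begin{enumerate}
\item A point $\eta\in H$ is a generic point of $W\cap H$ over $\GG\la\bu\ra$ if and only if it is a generic point of $W$ over $\GG$ and $\dim(\eta/\GG\la\bu\ra)=d-1$.
\item If $W\cap H$ is infinite, then it is irreducible.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r=1$ in (1) and $r=2$ in (2). Let $\xi$ consist of $r$ independent generic points of $W$, and let $\mathbf v$ be a generic equation of a hyperplane through them. The equations of hyperplanes through $r$ distinct points form a vector bundle. So $(\xi,\mathbf v)$ specializes over $\GG$ to $(\eta,\bu)$ for every $r$-tuple $\eta$ of distinct points of $W\cap H$. Such tuples exist, so $\mathbf v$ is $\delta$-independent over $\GG$, and we may assume $\mathbf v=\bu$. Then $\xi$ specializes to every such $\eta$ over $\GG\la\bu\ra$.

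For $r=1$, this says that $\xi$ is a generic point of $W\cap H$. So (1) follows from Theorem \ref{th-gly} and Lemma \ref{lm-count}.

For $r=2$, let $Y_1,\ldots,Y_l$ be the components of $W\cap H$. They are conjugate over $\GG\la\bu\ra$, hence infinite. The closed sets $\bigcup_iY_i\times Y_i$ and $\bigcup_{i\ne j}Y_i\times Y_j$ are defined over $\GG\la\bu\ra$. One of them contains $\xi$, and therefore all pairs of distinct points of $W\cap H$. This forces $l=1$.
\end{proof}

\begin{lemma}\label{lm-two}
Let $W_1,W_2$ be strongly connected varieties over $\GG$ of dimension $d$, and let $\eta_i$ be a generic point of $W_i\cap H$ over $\GG\la\bu\ra$. If $\eta_1\ne\eta_2$ and $\dim(\eta_1,\eta_2/\GG\la\bu\ra)=2d-2$, then $\eta_1,\eta_2$ are independent over $\GG\la\bu\ra$.
\end{lemma}
\begin{proof}
By Lemma \ref{lm-count}, $\dim(\eta_1,\eta_2/\GG)=2d$. So the points are independent over $\GG$, by Lemma \ref{lm-sc}. By (S1) and Lemma \ref{lm-count}, all pairs satisfying the hypotheses have the same type over $\GG\la\bu\ra$. If $\eta_2$ is algebraic over $\GG\la\bu\ra$, there is nothing to prove. Otherwise, an independent pair of generic points satisfies the hypotheses, and the lemma follows.
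\end{proof}

\begin{lemma}\label{lm-her}
If $W$ is strongly connected over $\GG$ of dimension $d\ge2$, then $W\cap H$ is strongly connected.
\end{lemma}
\begin{proof}
Let $\eta_1$ be a generic point of $W\cap H$ over $k=\overline{\GG\la\bu\ra}$, and let $c\in k\la\eta_1\ra$ be $\delta$-algebraic over $k$. Let $\eta_2$ be an independent copy of $\eta_1$ over $\overline{k\la c\ra}$. Then $\dim(\eta_1,\eta_2/k)=2d-2$, and $\eta_1\ne\eta_2$ because $d\ge2$. By Lemma \ref{lm-two}, $c\in k\la\eta_1\ra\cap k\la\eta_2\ra=k$.
\end{proof}

\subsection{From independence to subvarieties}
Let $V$ be a variety over $\ff$ of dimension $d\ge1$. Call a small algebraically closed $\delta$-field $\GG$ \emph{admissible} if $\ff\subset\GG\subset\dd$. The coefficients $\bu$ remain $\delta$-independent over such a field. By Lemma \ref{lm-cb}, every irreducible subvariety of $V$ of dimension $d$ is defined over an admissible field.

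By Lemma \ref{lm-count}, each $\eta\in V\cap H$ satisfies $\dim(\eta/\ff\la\bu\ra)\le d-1$. Suppose equality holds. Then $W_\eta=\loc(\eta/\ff_\eta)$ is a strongly connected subvariety of $V$ of dimension $d$. By Lemmas \ref{lm-sc} and \ref{lm-gen},
\begin{equation}\label{eq-gen}
\eta\text{ is generic in }W_\eta\cap H\text{ over }\GG\la\bu\ra\text{ for every admissible }\GG\supset\ff_\eta.
\end{equation}
Consider the following property of $V$.

\begin{enumerate}
\item[(I)] If $\eta_1,\ldots,\eta_r\in V\cap H$ are distinct and $\dim(\eta_1,\ldots,\eta_r/\ff\la\bu\ra)=r(d-1)$, then they are independent over $\GG\la\bu\ra$ for every admissible $\GG$ containing all the $\ff_{\eta_i}$.
\end{enumerate}

\begin{theorem}\label{th-I}
Property {\rm(I)} holds if $d\ge2$. For every $d\ge1$, it implies the conclusion of Theorem \ref{th-main1}.
\end{theorem}
\begin{proof}
Let $d\ge2$. Each $\eta_i$ in (I) is generic in $W_{\eta_i}\cap H$, which is strongly connected by Lemma \ref{lm-her}. It still has dimension $d-1$ over the other points. By Lemma \ref{lm-sc}, it is independent from them. This proves (I).

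Now assume (I). By Theorem \ref{th-gly} and Lemma \ref{lm-gen}(2), applied over admissible fields, the map $W\mapsto W\cap H$ is well defined and has the stated effect on orders. By Lemma \ref{lm-gen}(1), $W_1\cap H$ contains a generic point of $W_1$ over any admissible field of definition of $W_1$ and $W_2$. So $W_1\cap H\subset W_2\cap H$ implies $W_1\subset W_2$.

It remains to prove surjectivity. Let $Y\subset V\cap H$ be infinite and irreducible of dimension $d-1$, and let $c$ generate its smallest field of definition. Take independent generic points $\eta_1,\ldots,\eta_{2r}$ of $Y$ over $\ff\la\bu,c\ra$, with $r$ large. They satisfy the hypotheses of (I), so they are independent over $\GG\la\bu\ra$ for some admissible $\GG$. By (S2),
\[
c\in\mathbb Q\la\eta_1,\ldots,\eta_r\ra\cap\mathbb Q\la\eta_{r+1},\ldots,\eta_{2r}\ra\subset\overline{\GG\la\bu\ra}.
\]
Let $\eta$ be a generic point of $Y$ over $\overline{\GG\la\bu\ra}$, and put $W=\loc(\eta/\GG)\subset V$. By Lemma \ref{lm-count}, $\dim W=d$. By Lemma \ref{lm-gen}, $W\cap H$ is irreducible with generic point $\eta$. Hence $Y=W\cap H$.
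\end{proof}

\section{Generic hyperplane sections of a differential curve}

In this section we prove Theorem \ref{th-main3}. We may assume that $\ff$ is algebraically closed. Let $\eta$ be a generic point of $W\cap H$. We write $\eta=(\eta_0,\eta_1,\ldots,\eta_N)$ with $\eta_0=1$, so that subscripts now denote coordinates and $\bu\cdot\eta=0$. Put
\[
K=\ff\la\eta\ra,\qquad k=\overline{\ff\la\bu\ra},\qquad L=k\la\eta\ra.
\]
Then $u_1,\ldots,u_N$ are $\delta$-independent over $K$, and $\trdeg L/k=h$.

\subsection{Derivations with respect to the coefficients}
For a $\delta$-extension $E$ of $\ff$, the space $\Omega_E=\Omega_{E/\ff}$ of K\"ahler differentials is a left module over the ring $E[\partial]$ of differential operators, with $\partial(a\,db)=a'\,db+a\,d(b')$. Its rank is the $\delta$-transcendence degree of $E$ over $\ff$ \cite{johnson}. Let $\Psi_E=E((\partial^{-1}))$ be the skew field of formal pseudo-differential operators.

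The $du_j$ freely generate a submodule of $\Omega_L$, and the quotient $\Omega_{L/k}$ is finite dimensional. So they form a basis of $\Psi_L\otimes_{L[\partial]}\Omega_L$. For $g\in L$, define $D_{jr}g\in L$ by
\[
dg=\sum_{j=0}^N\Big(\sum_{r\in\mathbb Z}(D_{jr}g)\,\partial^r\Big)du_j .
\]
Each $D_{jr}$ is an $\ff$-derivation of $L$, and for fixed $g$ we have $D_{jr}g=0$ when $r$ is large. On $k$, it is the partial derivative with respect to $u_j^{(r)}$ if $r\ge0$, and it is zero if $r<0$. From $d(g')=\partial\,dg$ we obtain the commutation rule familiar from the formal calculus of variations:
\begin{equation}\label{eq-comm}
[D_{jr},\delta]=D_{j,r-1}.
\end{equation}
We abbreviate $D_{j0}$ to $D_j$.

The space $\Psi_K\otimes_{K[\partial]}\Omega_K$ has dimension one and is spanned by the $d\eta_j$. So we can choose $\theta$ among $d\eta_1,\ldots,d\eta_N$ such that $d\eta_j=\Lambda_j\theta$ in this space, with all $\Lambda_j\in\Psi_K$ of order at most zero. Let $\sigma_j\in K$ be the coefficient of $\partial^0$ in $\Lambda_j$. Then $\sigma_0=0$ and $\sigma\ne0$, so $\bu\cdot\sigma\ne0$.

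\begin{lemma}\label{lm-D}
For $g\in K$ and $r\in\mathbb Z$,
\begin{equation}\label{eq-K}
D_{jr}g=\sum_{l\ge0}\binom{r+l}{l}\eta_j^{(l)}D_{0,r+l}\,g.
\end{equation}
Moreover, $D_{j,-1}=\eta_jD_{0,-1}$ on $L$, and
\begin{equation}\label{eq-eta}
D_{jr}\eta=0\ \ (r\ge1),\qquad D_j\eta=\eta_jD_0\eta,\qquad D_0\eta=-\sigma/(\bu\cdot\sigma).
\end{equation}
\end{lemma}
\begin{proof}
The image of $\Omega_K$ spans a line over $\Psi_L$, which contains the nonzero element
\[
\alpha=\sum_j\eta_j\,du_j=-\sum_ju_j\,d\eta_j=-\Big(\sum_ju_j\Lambda_j\Big)\theta.
\]
Comparing coefficients of $du_0$ gives $dg=(\sum_r(D_{0r}g)\partial^r)\alpha$ for $g\in K$. Now \eqref{eq-K} is Leibniz's rule. For $r=-1$ only the term $l=0$ survives. Since $D_{j,-1}$ vanishes on $k$, the resulting identity holds on $L=kK$. Finally, $d\eta_i=-\Lambda_i(\sum_ju_j\Lambda_j)^{-1}\alpha$. This operator has order at most zero, with coefficient $-\sigma_i/(\bu\cdot\sigma)$ at $\partial^0$. This gives \eqref{eq-eta}.
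\end{proof}

\subsection{Flat coordinates on a linearizable section}
Assume that statement (1) of Theorem \ref{th-main3} fails. By Lemmas \ref{lm-two} and \ref{lm-fjm}, $L=k(x)$ is the function field of $\PP^h_k$, with homogeneous coordinates $z$, which we treat as indeterminates.

Call a derivation of $L$ \emph{regular} if it is induced by a derivation of $k[z]$ which preserves degrees. The regular derivations form a Lie algebra, which contains $\delta$. For large $r$, $D_{jr}$ kills $x$ and so is regular. By \eqref{eq-comm}, \emph{all the $D_{jr}$ are regular}.

Let $T$ be the tangent sheaf of $\PP^h$ and put $T_e=H^0(\PP^h,T(-e))$. The space $T_0$ consists of the regular derivations vanishing on the base field, that is, of matrices modulo scalars. The space $T_1$ consists of vectors $v$, and the product of $v$ with a linear form $\ell$ is the class of the linear map $z\mapsto\ell(z)v$. For $h=1$, $T_e$ is the space of binary forms of degree $2-e$. For $e\ge1$ we have
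\begin{equation}\label{eq-van}
T_e=0\quad\text{unless } e=1\text{ or }(h,e)=(1,2).
\end{equation}
We will repeatedly use the following \emph{division property}. Let $P_j$ be forms of degree $e$ without common factor, and $B$ a rational section of $T(-e-e_1)$ with all $P_jB\in T_{e_1}$. Then $B$ has no pole along any divisor, so $B\in T_{e+e_1}$.

\begin{lemma}\label{lm-flat}
The derivations $D_{jr}$ with $r\ge0$ commute with each other.
\end{lemma}
\begin{proof}
Their commutators are regular and vanish on $k$, so they lie in $T_0$. Only finitely many are nonzero, because $D_{jr}$ with $r$ large kills $x$ and the finitely many nonzero $D_{it}x$ with $t\ge0$.

Let $\Omega^-\subset\Omega_K$ consist of the forms which become $\Lambda\theta$ with $\Lambda\in\Psi_K$ zero or of negative order. Then $\Omega_K=\Omega^-\oplus K[\partial]\theta$. By \eqref{eq-eta}, $\omega(D_{jr})=0$ for $\omega\in\Omega^-$ and $r\ge0$. Furthermore, $\Omega^-$ spans $\Omega_{L/k}$ over $L$. Indeed, $\partial^r\alpha$ vanishes in $\Omega_{L/k}$, and it equals $-(\bu\cdot\sigma)\partial^r\theta$ modulo $L\Omega^-+\sum_{t<r}L\partial^t\theta$.

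Let $D,\tilde D$ be two of our derivations, and let $\omega=\sum a_\nu db_\nu\in\Omega^-$. Since $\omega(D)=\omega(\tilde D)=0$,
\[
\omega([D,\tilde D])=-\sum_\nu\big(Da_\nu\,\tilde Db_\nu-\tilde Da_\nu\,Db_\nu\big).
\]
So $[D,\tilde D]$ depends $L$-bilinearly on the restrictions of $D$ and $\tilde D$ to $K$. Put $R_{rt}=[D_{0r},D_{0t}]$. Then \eqref{eq-K} gives
\[
[D_{ir},D_{jt}]=\sum_{l,q\ge0}\binom{r+l}{l}\binom{t+q}{q}\eta_i^{(l)}\eta_j^{(q)}R_{r+l,t+q}.
\]
Suppose the lemma is false, and choose $R=R_{rt}\ne0$ with $r>t\ge0$ and $r+t$ maximal. Then $\eta_i\eta_jR\in T_0$ for all $i,j$. Write $\eta_j=P_j/P_0$, where the $P_j\in k[z]$ are forms of degree $e\ge1$ without common factor. By the division property, $R/P_0^2\in T_{2e}$. So $h=e=1$, and in particular $L=k(\eta)$.

We now exclude this case. The successive increments of $\trdeg\ff(\eta,\ldots,\eta^{(l)})/\ff$ are nonincreasing, and this function equals $l+2$ for large $l$. So $\eta'$ is the generic point of an algebraic curve $\Gamma$ over $\ff(\eta)$. Put $E=\ff(\eta,u_0,\ldots,u_N)$ and $\tau=\bu\cdot\eta'=-\bu'\cdot\eta$. The $D_{jl}$ with $l\ge1$ kill $E$, so the $u_j^{(l)}$ with $l\ge1$ are algebraically independent over $E$. We may replace $u_0'$ by $\tau$ in this list. Thus $\eta'$ is algebraic over $E(\tau)$, while $\ff\la\bu\ra(\eta)$ is purely transcendental over $E(\tau)$.

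By Lemma \ref{lm-gen}(2), $\ff\la\bu,\eta\ra$ is linearly disjoint from $k$ over $\ff\la\bu\ra$. So $L=k(\eta)$ implies that $\eta'$ has coordinates in $\ff\la\bu\ra(\eta)$, hence in $E(\tau)$. This says that a generic linear form is birational on $\Gamma$, so $\Gamma$ is a line. Therefore $\eta'=a+b\tau$ with vectors $a,b$ over $E$, and $D_0\eta=D_{01}\eta'=-b$. It follows that $D_{0t}\eta$ has coordinates in $E$ for every $t\ge0$. As $r\ge1$, we get $R\eta=0$. So $R=0$, a contradiction.
\end{proof}

We next enlarge $k$ so that the coordinates $x$ can be made constant for these derivations. Let $g\mapsto g^*$ be a $\delta$-isomorphism over $\ff$ from $k$ onto a copy $\GG$. Take new variables $v_j^{(r)}$, and let $\hat k$ be the union over $l$ of the fraction fields of $\GG[[v_j^{(r)}:r\le l]]$. On $\hat k$, let $\delta$ act on the coefficients and by $v_j^{(r)}\mapsto v_j^{(r+1)}$. Let $D_{jr}$ be the partial derivative with respect to $v_j^{(r)}$ for $r\ge0$, and zero for $r<0$. The Taylor map
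\[
g\longmapsto\sum_\mu(D^\mu g)^*\,v^\mu/\mu!,
\]
where $\mu$ runs over multi-indices on the pairs $(j,r)$ with $r\ge0$, embeds $k$ into $\hat k$ and sends $u_j$ to $u_j^*+v_j$. It commutes with $\delta$ and the $D_{jr}$, as one checks on $\ff$ and on the $u_j^{(r)}$.

All the derivations extend to $\hat k(x)$, and \eqref{eq-comm}, Lemma \ref{lm-flat} and the identity $D_{j,-1}=\eta_jD_{0,-1}$ remain valid. We embed the $\delta$-field $\hat k(x)$ into $\ee$ over $L$. Since $\bu$ is $\delta$-independent over $\GG$, Lemmas \ref{lm-count} and \ref{lm-sc} show that $\eta$ is a generic point of $W$ over $\GG$.

For $r\ge0$, lift $D_{jr}$ by $D_{jr}z=\Gamma_{jr}z$, with $\Gamma_{jr}$ a traceless matrix over $k$. Almost all of these matrices are zero, and their entries are power series in finitely many of the $v_j^{(r)}$. By Lemma \ref{lm-flat}, the commutator of two lifts is a traceless scalar matrix, hence zero. So the system $D_{jr}Y=\Gamma_{jr}Y$ is integrable and has an invertible power series solution $Y$. Replacing $z$ by $Y^{-1}z$, we may assume
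\[
D_{jr}x=0\qquad(r\ge0).
\]
From now on these derivations act on $\hat k[z]$ and on the spaces $T_e$ over $\hat k$ through the coefficients. Their common field of constants in $\hat k(x)$ is $\GG(x)$.

Write $x'=A(x)$ with $A\in T_0$. Applying \eqref{eq-comm} to $x$, we obtain
\begin{equation}\label{eq-A}
D_{jr}A=0\ \ (r\ge1),\qquad D_jA=\eta_jD_0A.
\end{equation}

\subsection{The lines swept out by a point of the section}
We show that when $x$ is fixed and $H$ moves, the point $\eta$ moves along a straight line, and that all these lines pass through one point.

\begin{lemma}\label{lm-line}
$D_0^2\eta=0$.
\end{lemma}
\begin{proof}
Fix $j$ and put $\zeta=\eta_j$. Some $\eta_i$ is not in $\hat k$. So if $\zeta\in\hat k$, then $D_i\zeta=\eta_iD_0\zeta$ gives $D_0\zeta=0$.

Suppose $\zeta\notin\hat k$, and denote $D_0$ and $D_j$ by the subscripts $a$ and $b$. By \eqref{eq-eta}, $\zeta_b=\zeta\zeta_a$. Hence
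\[
\kappa:=\zeta_{aa}=(\zeta_b/\zeta)_a=(\zeta_a/\zeta)_b=-(1/\zeta)_{bb}.
\]
The first expression shows that the polar divisors of $\kappa$ on $\PP^h$ are poles of $\zeta$. The last shows that they are zeros of $\zeta$. So $\kappa\in\hat k$.

Differentiating $\zeta_b=\zeta\zeta_a$ twice gives $\kappa_b=\zeta\kappa_a+3\zeta_a\kappa$. Suppose $\kappa\ne0$, and adjoin to $\hat k$ an element $g$ with $g^{-3}=\kappa$. Then $g_b=\zeta g_a-\zeta_ag$, and so
\[
g_{ab}=\zeta g_{aa}-g^{-2}.
\]
Since $\zeta$ is transcendental over $\hat k$, we get $g_{aa}=0$ and $g_{ab}=-g^{-2}$. Then $0=g_{aab}=2g^{-3}g_a$. So $g_a=0$, which contradicts $g_{ab}\ne0$.
\end{proof}

\begin{lemma}\label{lm-S}
There is a skew-symmetric matrix $S=(S_{ij})$ of rank two, whose entries are forms in $\GG[z]$ of some degree $e\ge1$, such that the forms $P_j=\sum_iu_iS_{ij}$ have no common factor in $\hat k[z]$ and
\begin{equation}\label{eq-B}
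\eta_j=P_j/P_0,\qquad D_jA=P_jB\qquad\text{for some }B\in T_e\setminus\{0\}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq-eta} and Lemma \ref{lm-line}, $D_jD_0\eta=(D_0\eta_j)D_0\eta$. So the plane spanned by $\eta$ and $D_0\eta$ is stable under all $D_{jr}$ with $r\ge0$, and the ratios of its Pl\"ucker coordinates lie in $\GG(x)$. Represent it by a matrix $S$ of forms in $\GG[z]$ without common factor, of degree $e$. Since $\bu\cdot\eta=0$ and $\bu\cdot D_0\eta=-1$, the vector $P=(P_j)$ is a nonzero multiple of $\eta$. In particular $e\ge1$.

By Gauss's lemma, if the $P_j$ had a common factor in $\hat k[z]$, they would have one in $\GG[\bu,z]$. A factor free of $\bu$ would divide all the $S_{ij}$. A factor linear in $\bu$ would force $S$ to have rank at most one. Neither is possible. Now \eqref{eq-A} and the division property give $D_jA=P_jB$ with $B\in T_e$.

Suppose $B=0$. Then $A$ has coefficients in $\GG$, so $\GG(x)$ is a $\delta$-algebraic extension of $\GG$. Our plane is also spanned by $\eta$ and $\sigma$, so its Pl\"ucker ratios lie in $K$. Since $W$ is strongly connected, they lie in $\GG$. This contradicts $e\ge1$.
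\end{proof}

The coefficients of $A$, $B$ and $P$ are killed by the $D_{jr}$ with $r\ge1$. So an expression in them and their $D_j$-derivatives which is killed by all the $D_j$ has coefficients in $\GG$. We are free to change the homogeneous coordinates of $\PP^N$ linearly over $\GG$. We then change $\bu$ and the $D_j$ correspondingly, so that the $D_j$ remain dual to the $u_j$, and the relations $P_j=\sum_i u_iS_{ij}$ and $D_jA=P_jB$ are preserved.

From $D_iD_jA=D_jD_iA$ we obtain
\begin{equation}\label{eq-closed}
2S_{ij}B=P_iD_jB-P_jD_iB.
\end{equation}
Multiplying by $u_i$ and summing over $i$ gives
\begin{equation}\label{eq-euler}
\sum_iu_iD_iB=-2B.
\end{equation}

\begin{lemma}\label{lm-cone}
Regard $S$ as a bivector. There is a nonzero $q\in\GG^{N+1}$ with $q\wedge S=0$.
\end{lemma}
\begin{proof}
By \eqref{eq-van}, $e=1$ or $(h,e)=(1,2)$. In the second case $B$ is a nonzero scalar. By \eqref{eq-closed}, $q=(D_jB)_j$ is then a nonzero solution of $q\wedge S=0$ over $\hat k$. This is a system of linear equations over $\GG$, so it has a nonzero solution over $\GG$.

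Let $e=1$. The values of $S$ form a linear space of decomposable bivectors. By the classical description of linear spaces on a Grassmannian of lines, either the required $q$ exists, or this space is the second exterior power of a three-dimensional subspace. We exclude the latter case. In it, we can choose coordinates over $\GG$ such that
\[
(S_{12},S_{20},S_{01})=(z_0,z_1,z_2),\qquad S_{ij}=0\quad(i>2).
\]
For $i>2$ we have $P_i=0$, and \eqref{eq-closed} gives $D_iB=0$. Multiply \eqref{eq-closed} by $z_i$ and sum over $i\le2$. Since $\sum_{i\le2}z_iS_{ij}=0$ and $\sum_{i\le2}z_iP_i=0$, we find that $\sum_{i\le2}z_iD_iB=0$ in $T_0$.

Regard $B$ as a vector in $\hat k^{h+1}$, with standard basis $\mathbf e_i$. The linear map $z\mapsto\sum_{i\le2}z_iD_iB$ is then multiplication by a scalar $\epsilon$, so $D_iB=\epsilon\mathbf e_i$ for $i\le2$. From $D_0D_1B=D_1D_0B$ we get $D_0\epsilon=0$. By \eqref{eq-euler}, $-2B=\epsilon\sum_{i\le2}u_i\mathbf e_i$. Applying $D_0$ gives $-2\epsilon=\epsilon$. So $B=0$, a contradiction.
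\end{proof}

\subsection{The exceptional curves}

\begin{proof}[Proof of Theorem \ref{th-main3}]
Suppose first that (1) fails, and keep the notation above. Choose coordinates in which $q=(0,\ldots,0,1)$. Then $S_{ij}=0$ for $i,j<N$. Put
\[
\beta_j=S_{Nj}\in\GG[z]\quad(j<N),\qquad w=-\sum_{j<N}u_j\beta_j/u_N.
\]
Then $P=u_N(\beta_0,\ldots,\beta_{N-1},w)$, and $D_jw=-P_j/u_N^2$ for all $j$. So the forms $D_jw$ have no common factor, and $D_jA=(D_jw)C_1$ with $C_1=-u_N^2B\in T_e$.

Put $C_0=A$. Whenever $D_jC_{l-1}=(D_jw)C_l$ for all $j$, cross differentiation gives $(D_jw)D_iC_l=(D_iw)D_jC_l$. By the division property, $D_jC_l=(D_jw)C_{l+1}$ for some $C_{l+1}\in T_{(l+1)e}$. By \eqref{eq-van}, $C_3=0$. Hence
\[
A_2=C_2/2,\qquad A_1=C_1-2wA_2,\qquad A_0=A-wA_1-w^2A_2
\]
are killed by all the $D_j$. We have proved that
\begin{equation}\label{eq-normal}
A=A_0+wA_1+w^2A_2,\qquad A_l\in T_{le}\text{ defined over }\GG.
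\end{equation}

Put $\bar w=w/z_0^e$. The elements $x_1,\ldots,x_h,\bar w,\bar w',\ldots$ are algebraically independent over $\GG$. Indeed, in the original indexing, $D_{jr}$ kills $\GG(x)$ and the $\bar w^{(l)}$ with $l<r$, while $D_{jr}\bar w^{(r)}=D_j\bar w$ is nonzero for some $j$. Together with \eqref{eq-normal}, this determines the type of $(x,\bar w)$ over $\GG$. By \eqref{eq-van}, there are three cases.

\emph{Case 1: $e=1$ and $A_2=0$.} Represent $A_0$ by a matrix and $A_1$ by a vector. The linear system $Z'=A_0Z+\omega A_1$ in the unknowns $Z_0,\ldots,Z_h,\omega$ has dimension one. For a generic solution, $(Z_1/Z_0,\ldots,Z_h/Z_0,\omega/Z_0)$ has the same type as $(x,\bar w)$. Since the $\beta_j$ are linear, $W$ is of type (E1).

\emph{Case 2: $h=e=1$ and $A_2\ne0$.} Then \eqref{eq-normal} reads $x'=Q(x,\bar w)$ with $Q$ as in (E2), and the point $\eta$ is a linear image of $(1,x,\bar w)$. So $W$ is of type (E2).

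\emph{Case 3: $h=1$ and $e=2$.} Then $A_2=0$, and $A_1=C_1$ is a nonzero scalar. So $\bar w=(x'-A_0(x))/A_1$, where $A_0$ is a polynomial of degree at most two. The $\beta_j$ are quadratic, so $W$ is of type (E3).

Conversely, let $W$ be exceptional. Let $Z$ be the vector and $\lambda$ the linear map of Definition \ref{def-exc}, over a field $\GG\supset\ff$. We may take $u_1,\ldots,u_N$ to be $\delta$-independent over $\GG\la Z\ra$ and define $u_0$ by $\bu\cdot\lambda(Z)=0$. Then $H$ is generic over $\GG$, and $\eta$ is a generic point of $W\cap H$.

In type (E1), add the equation $\bu\cdot\lambda(Z)=0$ to the linear system. Every solution $\tilde Z$ with $\lambda(\tilde Z)\ne0$ satisfies $\dim(\tilde Z,\bu/\GG)\le N+1$, so it is $\delta$-algebraic over $\GG\la\bu\ra$. Hence the solutions form a finite dimensional vector space over $\cc$. In types (E2) and (E3), the form $\bu\cdot\lambda$ involves the last coordinate, since otherwise $\eta$ would lie in $\GG(x)$ and $W$ would have order zero. Solving for that coordinate gives a Riccati equation for $x$, and expresses $\eta$ rationally in $x$.

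In all cases the generic type of $W\cap H$ is internal to $\cc$. By (S3) it is not completely disintegrated, so (1) fails.
\end{proof}

\section{Independence of the points of a generic intersection}

We return to a generic hypersurface $H\subset\A^n$ of order $s$ and degree $m$, and to the monomial embedding $M$ of Section 3. For a curve $W$, the curve $M(W)$ has order $\ord W+s$.

\begin{lemma}\label{lm-M}
Let $W\subset\A^n$ be a strongly connected curve. If $m\ge2$, then $M(W)$ is not exceptional. If $m=1$ and $s\ge1$, then $M(W)$ is exceptional if and only if $W$ is defined by linear $\delta$-equations.
\end{lemma}
\begin{proof}
The projective Zariski closure of an exceptional curve contains a line. In type (E1), it is a linear space of positive dimension. In the other types, fix $x$ and let the last coordinate vary; the image is a line because the order is positive. For $m\ge2$, the closure of $M(W)$ lies in a Veronese variety, which contains no line. This proves the first assertion.

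Let $m=1$ and $s\ge1$, so that $M(y)=(y,y',\ldots,y^{(s)})$. If $W$ is defined by linear equations, then so is $M(W)$. Homogenizing them with a variable $Z_0$ subject to $Z_0'=0$ shows that $M(W)$ is of type (E1).

Conversely, let $M(W)$ be exceptional over $\GG$, which we may take algebraically closed, and let $y$ be a generic point of $W$. In type (E1), we can write $(1,M(y))=Z/Z_0$, where $Z$ is a generic point of a variety $G$ defined by homogeneous linear $\delta$-equations. The coordinate ring of $G$ is the symmetric algebra on its space of linear forms, hence factorial. If $y_i=Z_i/Z_0$ and $y_i'=\tilde Z_i/Z_0$, then $Z_iZ_0'=Z_0(Z_i'-\tilde Z_i)$. Choosing $i$ with $y_i\notin\GG$, we conclude that $Z_0'=aZ_0$ for some $a\in\GG$. Fix $\rho\ne0$ with $\rho'=a\rho$. Since $G$ is a vector space over $\cc$,
\[
\{Z/Z_0:Z\in G,\ Z_0\ne0\}=\rho^{-1}\{Z\in G:Z_0=\rho\}.
\]
So $M(W)$, and hence $W$, is defined by linear equations.

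In types (E2) and (E3), $\trdeg\GG(y,y')/\GG\le2$. Since $W$ has dimension one, $\trdeg\GG(y)/\GG=1$, and $W$ is an algebraic curve. Suppose it is not a line, say with $1,y_1,y_2$ linearly independent over $\GG$. Then $y_2'=by_1'+c$, where $b,c$ are algebraic over $\GG(y_1)$ and $b=dy_2/dy_1\notin\GG$. So $1,y_1,y_2,y_1',y_2'$ are linearly independent over $\GG$. But the coordinates of a curve of type (E2) or (E3), together with $1$, span a space of dimension at most four. Hence $W$ is a line.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th-main2} and \ref{th-main1}]
By the structure theorem for finitely generated modules over $\ee[\partial]$, a curve defined by linear $\delta$-equations contains one which is also defined by linear equations and is isomorphic to $\A^1$. The latter is strongly connected. So by Lemma \ref{lm-M}, one of the three conditions of Theorem \ref{th-main2} holds exactly when $M(V)$ contains no exceptional curve. We may therefore replace $V$ by $M(V)$ and assume that $H$ is a hyperplane.

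Suppose $V$ contains no exceptional curve. Let $\eta_1,\ldots,\eta_r$ be distinct points of $V\cap H$, let $\GG$ be an admissible field containing all the $\ff_{\eta_i}$, and put $k=\overline{\GG\la\bu\ra}$. By \eqref{eq-gen} and Lemma \ref{lm-two}, the points are pairwise independent over $k$. If $\ord W_{\eta_i}=0$, then $\eta_i$ has coordinates in $k$. Otherwise, $\tp(\eta_i/k)$ is completely disintegrated by Theorem \ref{th-main3}. By (S3), the points are independent over $k$. Thus (I) holds. Letting $\GG$ increase, we obtain independence over $\dd\la\bu\ra$. Theorem \ref{th-I} gives the conclusion of Theorem \ref{th-main1}. In particular, the remaining case $d=1$, $m\ge2$ of that theorem is proved.

Suppose $V$ contains an exceptional curve $W$, of order $h$. It is defined over an admissible field $\GG$. By Theorem \ref{th-main3}, some $r$ distinct generic points of $W\cap H$ generate a field of transcendence degree less than $rh$ over $\GG\la\bu\ra$, hence also over $\dd\la\bu\ra$. By \eqref{eq-gen}, each of them still generates a field of transcendence degree $h$ over $\dd\la\bu\ra$. So the equality of Theorem \ref{th-main2} fails.
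\end{proof}

The theorems can be iterated. The following consequence applies, for instance, to every irreducible algebraic variety of positive dimension.

\begin{cor}
Let $V$ be an irreducible variety over $\ff$ of dimension $d\ge1$ and order $h$, with no proper subvariety of dimension $d$. Let $H_1,\ldots,H_d$ be independent generic hypersurfaces of orders $s_i$, at least one of which has degree greater than one. Suppose that $h_1=h+\sum s_i>0$. Then $V\cap H_1\cap\cdots\cap H_d$ has no infinite proper subvariety, and any $r$ distinct points of it generate a $\delta$-field of transcendence degree $rh_1$ over the $\delta$-field generated by $\ff$ and the coefficients.
\end{cor}
\begin{proof}
Assume $\deg H_d\ge2$. By Theorem \ref{th-main1}, applied $d-1$ times, $W=V\cap H_1\cap\cdots\cap H_{d-1}$ is a curve of order $h_1-s_d$ which contains no other curve. One more application gives the first assertion. Moreover, $W_\eta=W$ for every $\eta\in W\cap H_d$. So $W$ is strongly connected, and all points of $W\cap H_d$ are generic. The second assertion follows from Theorem \ref{th-main3} and Lemma \ref{lm-M}.
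\end{proof}

\section{Conclusion}

We have described all the subvarieties of maximal dimension of a generic intersection $V\cap H$, except when $d=m=1$ and $M(V)$ contains an exceptional curve. For $d=1$, this exception is exactly the case in which the points of $V\cap H$ fail to be independent, and the exceptional curves have been listed.

Two limitations remain. We have worked with one derivation. With several derivations, the section of a curve generally has infinite transcendence degree, and Lemma \ref{lm-fjm} does not apply. Also, as in \cite{gly}, the coefficients of $H$ are differential indeterminates, and our arguments do not cover algebraically independent constant coefficients. Finally, it would be interesting to list the varieties of higher dimension whose generic curve sections are exceptional. They would be differential analogs of the varieties of minimal degree.

\end{document}
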